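\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\allowdisplaybreaks

\begin{document}

\title[Shocks with large swirl via stream surfaces]{Transonic shocks with large swirl in a finite cylindrical nozzle: a short proof via stream surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

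\begin{abstract}
This paper gives a short proof of the theorem of Fang, Gao, Xiang and Zhao on the existence and location of axisymmetric transonic shocks with large swirl in a cylinder with given exit pressure. We take the cross-sectional area of the stream tubes as the unknown. The Euler system then becomes one second order equation, and the linearized shock problem becomes triangular, with a single Dirichlet problem as its only partial differential equation. One application of Schauder's fixed point theorem produces the flow, the shock front and its position together. The argument needs only a sign change of the function that locates the shock. Apart from finitely many shock positions, it needs no restriction on the radius of the nozzle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a steady gas flow that swirls through a straight circular nozzle and is slowed down by a transonic shock. The velocity $\mathbf u$, density $\rho$ and pressure $p$ obey the full Euler system
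\begin{equation}\label{euler}
\operatorname{div}(\rho\mathbf u)=0,\qquad
\operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad
\operatorname{div}(\rho B\mathbf u)=0 .
\end{equation}
Here $B=\frac12|\mathbf u|^2+\frac{\gamma p}{(\gamma-1)\rho}$, and the entropy $s$ is defined by $p=Ae^{s/c_v}\rho^\gamma$, with constants $\gamma>1$ and $A,c_v>0$. The problem of Courant and Friedrichs \cite{CF} is to find the flow and the shock from the incoming state, the slip condition on the wall and the pressure at the exit.

Fang, Gao, Xiang and Zhao \cite{FGXZ} solved this problem near a family of normal shocks whose swirl need not be small. These shocks can be translated freely, so the position of the perturbed shock has to be extracted from the perturbation. The proof in \cite{FGXZ} treats an elliptic system for the pressure and the flow angle, coupled by non-local terms to three transport equations. It splits the elliptic system into a Neumann problem in dimension three and a Dirichlet problem in dimension five, and recovers one more derivative from a third elliptic problem. It then builds an approximate solution and runs a contraction near it, solving for the shock position at every step.

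We prove the main theorem of \cite{FGXZ} (Theorem \ref{thm:main} below) in three steps.
\begin{enumerate}
\item[\underline{\emph{Step 1}:}] Label each stream surface by its radius $y$ at the entrance, and write its radius $R$ at the station $z$ as $R^2=y^2+2y\xi(z,y)$. The state is then a pointwise function of $\xi$, its first derivatives and the entropy $s(y)$. On either side of the shock, \eqref{euler} reduces to one equation for $\xi$. No transport equation or non-local term is left.
\item[\underline{\emph{Step 2}:}] Fix the point $\zeta$ where the shock meets the wall, and add an unknown constant $\lambda$ to the exit pressure. The linearized problem is now triangular. The jump conditions give the entropy and the values of $\xi$ on the shock. A quadrature gives $\lambda$ and the values of $\xi$ at the exit. A Dirichlet problem gives $\xi$, and the last jump condition gives the slope of the shock.
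\item[\underline{\emph{Step 3}:}] Append the rule $\zeta\mapsto\zeta+\mathrm{const}\cdot\lambda$ to the resulting fixed point map, and apply Schauder's theorem. A sign condition forces $\lambda=0$ at the fixed point. We need no approximate solution behind the shock and no estimate for differences of iterates.
\end{enumerate}
No result of \cite{FGXZ} is used. The tools we quote are local existence for quasilinear wave equations, linear elliptic theory and Schauder's theorem.

Several ingredients come from earlier work. The idea of locating a shock in a flat nozzle by a linear solvability condition is due to Fang and Xin \cite{FX}. Fang and Gao \cite{FG} extended it to axisymmetric flows without swirl, and the condition used here is that of \cite{FGXZ}. The same scheme of approximation and contraction underlies the recent papers of Zhang \cite{Z} on rotating flows and of Weng and Yang \cite{WY} on small external forces. Fixing a point of the shock and prescribing the exit pressure up to a constant goes back to Chen \cite{C} and Chen and Yuan \cite{CY}. For plane flows, the reduction to one second order equation in Lagrangian coordinates appears in Chen, Chen and Feldman \cite{CCF} and in Li, Xin and Yin \cite{LXY}. For axisymmetric shocks with small swirl, Weng, Xie and Xin \cite{WXX} introduced Lagrangian coordinates that are regular at the axis and kept a first order system, while Park \cite{P} used the stream function. At the axis we use two known devices: radial functions on $\Real^4$ ahead of the shock, as in \cite{FGXZ}, and multiplication by an angular factor behind it, as is done for vector potentials (see \cite{BW}).

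Section 2 states the problem and the results. Section 3 carries out Step 1, and Section 4 applies it to the flow ahead of the shock. Sections 5 and 6 carry out Steps 2 and 3.

\section{Formulation of the problem and main theorems}

\subsection{The free boundary problem for axisymmetric flows}
Let $u,v,w$ be the axial, radial and swirl velocities. They are functions of $(z,r)\in\Omega=(0,L)\times(0,r_0)$. Put
\[
q^2=u^2+v^2,\quad \theta=\arctan\frac vu,\quad c^2=\frac{\gamma p}{\rho},\quad M=\frac qc,\quad U=(p,\theta,w,q,s).
\]
For $C^1$ flows with $u>0$, the system \eqref{euler} is equivalent to
\begin{equation}\label{axi}
\begin{gathered}
(r\rho u)_z+(r\rho v)_r=0,\qquad \rho(uv_z+vv_r)+p_r=\frac{\rho w^2}{r},\\
(u\partial_z+v\partial_r)(rw,B,s)=0 .
\end{gathered}
\end{equation}
The axial momentum equation $\rho(uu_z+vu_r)+p_z=0$ is recovered by expanding the equation for $B$. On a front $z=\varphi(r)$ the Rankine--Hugoniot conditions are
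\begin{equation}\label{RH}
[\rho u]=\varphi'[\rho v],\quad [p+\rho u^2]=\varphi'[\rho uv],\quad [\rho uv]=\varphi'[p+\rho v^2],\quad [w]=[B]=0,
\end{equation}
where $[g]=g_+-g_-$. At a shock they imply the classical relations \cite{CF}
\begin{equation}\label{hug}
2(\rho u_n^2)_\pm=(\gamma+1)p_\mp+(\gamma-1)p_\pm,\qquad u_n=\frac{u-\varphi'v}{\sqrt{1+\varphi'^2}} .
\end{equation}

\medskip\noindent
\textbf{Problem (FBP).} Find $\varphi:[0,r_0]\to(0,L)$, a solution $U_-$ of \eqref{axi} with $M>1$ (\emph{quasi-supersonic}) in $\Omega_-=\Omega\cap\{z<\varphi(r)\}$, and a solution $U_+$ with $M<1$ (\emph{quasi-subsonic}) in $\Omega_+=\Omega\cap\{z>\varphi(r)\}$. They must satisfy \eqref{RH} on the front, $\theta=0$ on the wall $r=r_0$, and $\theta=w=0$ on the axis. The values $U_-(0,\cdot)$ and $p_+(L,\cdot)$ are given.

\subsection{Background shock solutions with swirl}
Call a pair $(w,q)\in C^7([0,r_0])^2$ \emph{admissible} if $w(r_0)=q'(r_0)=0$, and if the odd extension of $w$ and the even extension of $q$ across $r=0$ are $C^7$. The background is a normal shock between two states $\overline U_\pm(r)=(\bar p_\pm,0,\bar w,\bar q_\pm,\bar s_\pm)$, with $(\bar w,\bar q_-)$ admissible and $\bar q_->0$. With $m_\pm=\bar\rho_\pm\bar q_\pm^2$, the conditions \eqref{axi} and \eqref{RH} become
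\begin{equation}\label{bg}
\bar p_\pm'=\frac{\bar\rho_\pm\bar w^2}{r},\qquad \bar\rho_+\bar q_+=\bar\rho_-\bar q_-,\qquad 2m_\pm=(\gamma+1)\bar p_\mp+(\gamma-1)\bar p_\pm .
\end{equation}
Thus everything is determined by the two pressures, which solve the closed system
\[
(\bar p_-,\bar p_+)'=\frac{\bar w^2}{r\bar q_-^2}\Big(m_-,\frac{m_-^2}{m_+}\Big).
\]
The right side is non-negative, grows linearly and preserves the diagonal $\bar p_-=\bar p_+$. So any values $\bar p_+(0)>\bar p_-(0)>0$ give a unique solution on $[0,r_0]$, and $[\bar p]>0$ throughout. These are the special solutions of \cite{FGXZ}.

The factor $\bar w^2/(r\bar q_-^2)$ is odd and $C^6$, and it vanishes at $r_0$. Hence $\bar p_\pm,\bar\rho_\pm,\bar q_\pm,\bar s_\pm$ are even $C^7$ functions whose first derivatives vanish at $0$ and $r_0$. We set
\begin{equation}\label{e}
e_\pm:=\frac1{\gamma\bar p_\pm}-\frac1{m_\pm}=\frac{\overline M_\pm^2-1}{m_\pm}=\mp\frac{(\gamma+1)[\bar p]}{2\gamma\bar p_\pm m_\pm},\qquad\text{so that}\quad e_+<0<e_- .
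\end{equation}

\subsection{Perturbed shock solutions with given exit pressure}
Fix $\alpha\in(0,1)$, an admissible pair $(w_{en},q_{en})$, and $p_{ex}\in C^{2,\alpha}([0,r_0])$ with $p_{ex}'(0)=p_{ex}'(r_0)=0$. We call these three functions the \emph{profiles}. For small $\sigma>0$ the data are
\begin{equation}\label{data}
U_-(0,\cdot)=\overline U_-+\sigma(0,0,w_{en},q_{en},0),\qquad p_+(L,\cdot)=\bar p_++\sigma p_{ex}.
\end{equation}
As in \cite{FGXZ}, we assume throughout that the entrance data are compatible with the wall condition up to order seven. That is, the derivatives $\partial_z^i\theta(0,r_0)$, $i\le7$, computed formally from \eqref{axi} and \eqref{data}, vanish for all small $\sigma$. (They are analytic in $\sigma$, so a sequence $\sigma\to0$ suffices.) Put
\[
N_-=\|w_{en}\|_{H^7(0,r_0)}+\|q_{en}\|_{H^7(0,r_0)},\qquad N_+=N_-+\|p_{ex}\|_{C^{2,\alpha}} .
\]
Unless stated otherwise, constants written $C$ or $C_\pm$ depend only on the background (which includes $r_0$ and the gas constants), $L$ and $\alpha$. The constants in $O(\cdot)$ and the meaning of ``$\sigma$ small'' may depend on the profiles as well.

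\subsubsection{The quasi-supersonic solution}
The Euler equations linearized at a background state are
\begin{equation}\label{lin}
\begin{gathered}
e\,\dot p_z+\frac{(r\bar p^{1/\gamma}\dot\theta)_r}{r\bar p^{1/\gamma}}=0,\qquad
m\dot\theta_z+\bar p^{1/\gamma}(\bar p^{-1/\gamma}\dot p)_r=\frac{\bar\rho\bar w}{r}\Big(2\dot w-\frac{\bar w\dot s}{\gamma c_v}\Big),\\
\dot w_z=-\Big(\bar w'+\frac{\bar w}r\Big)\dot\theta,\qquad
\Big(\dot q+\frac{\dot p}{\bar\rho\bar q}\Big)_z=-\bar q'\dot\theta,\qquad
\dot s_z=-\bar s'\dot\theta .
\end{gathered}
\end{equation}

\begin{thm}\label{thm:sup}
For small $\sigma$, the system \eqref{axi} has a solution $U_-$ in all of $\Omega$ that satisfies the entrance, wall and axis conditions, and
\begin{equation}\label{est-}
\|U_--\overline U_-\|_{C^3(\overline\Omega)}\le C_-\sigma N_- .
\end{equation}
The system \eqref{lin} at $\overline U_-$, with $\dot U(0,\cdot)=\sigma(0,0,w_{en},q_{en},0)$ and the same wall and axis conditions, has a unique solution $\dot U\in C^2(\overline\Omega)$. It satisfies $\|\dot U\|_{C^2}\le C_-\sigma N_-$ and
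\begin{equation}\label{second}
\sup_{0\le z\le L}\|(U_--\overline U_--\dot U)(z,\cdot)\|_{L^2(r\dif r)}=O(\sigma^2).
\end{equation}
\end{thm}

\subsubsection{The shock position and the quasi-subsonic solution}
The following quantities are those of \cite{FGXZ}:
\begin{align*}
\kappa_1&=\Big(\frac1{m_+}+\frac{\gamma-1}{\gamma\bar p_+}\Big)[\bar p],\qquad
\kappa_2=\Big(\frac1{\bar q_+\bar q_-}-\frac{\gamma-1}{\bar c_+^2}\Big)[\bar q]-\frac{\kappa_1}{\bar q_-},\\
\kappa_3&=\Big(1-\kappa_1-\frac{\bar c_-^2}{\bar c_+^2}\Big)\frac{\bar s_-'}{\gamma c_v}-\kappa_2\bar q_-',\\
i_1&=\bar p_+^{1/\gamma}\Big((1-\kappa_1)\Big(\frac{\bar w^2}{\bar c_+^2}-\frac{\bar w^2}{\bar c_-^2}\Big)+r\kappa_3-r\kappa_1'\Big),\\
I_1(z)&=\int_0^{r_0}r\bar p_+^{1/\gamma}\Big((1-\kappa_1)e_-\dot p(z,r)+\kappa_3\int_0^z\dot\theta(t,r)\dif t\Big)\dif r,\\
I_2&=\int_0^{r_0}r\bar p_+^{1/\gamma}(e_+p_{ex}-\kappa_2q_{en})\dif r,\qquad
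I_3=\int_0^{r_0}\frac{i_1\bar w\,w_{en}}{r\bar q_-^2}\dif r .
\end{align*}
The shock is located by the function $J(z)=\sigma^{-1}I_1(z)-I_2$, which does not depend on $\sigma$.

\begin{lem}\label{lem:pos}
Let $C_0$ be any constant with $|\dot\theta_{zz}|\le C_0\sigma N_-$, for instance $C_0=C_-$, and put $K=C_0N_-\int_0^{r_0}|i_1|\dif r$. Suppose that, for some $L_*\in(0,L]$,
\begin{equation}\label{hyp}
I_3>0,\qquad L_*<\frac{4I_3}{K},\qquad 0<I_2\le L_*^2\Big(I_3-\frac{KL_*}{6}\Big).
\end{equation}
Then $J$ has exactly one zero $\dot z_*$ in $(0,L_*)$, and $J'(\dot z_*)>0$.
\end{lem}

Behind the shock we shall meet one linear operator. We write $y$ for the radial variable, and put $k=\bar w^2/\bar q_+^2$, $D\xi=\xi_y+\xi/y$ and
\begin{equation}\label{L}
\cL\xi=m_+\xi_{zz}+\Big(\partial_y-\frac ky\Big)\Big(\frac1{|e_+|}\Big(D\xi+\frac{k\xi}y\Big)\Big)+\frac{m_+k(4+k)}{y^2}\,\xi .
\end{equation}
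Call $\zeta\in[0,L)$ \emph{resonant} if $\cL\xi=0$ has a non-zero solution in $C^2([\zeta,L]\times[0,r_0])$ that vanishes on the boundary of this rectangle. Such solutions are standing waves on the vortex, as in Benjamin \cite{B}.

\begin{lem}\label{lem:res}
There are at most finitely many resonant positions. There are none if
\[
r_0\le r_*:=\frac1{\sqrt{\gamma+3}}\ \inf_{r>0}\frac{r\bar q_+(r)}{|\bar w(r)|}.
\]
The number $r_*$ is positive and depends only on $\overline U_-$ and $\gamma$.
\end{lem}

\begin{thm}\label{thm:gen}
Let $\cZ\subset[0,L)$ be a compact interval without resonant points. Let $z_1,z_2\in\cZ$ be positive, with $J(z_1)<0<J(z_2)$. Then for small $\sigma$, Problem \textup{(FBP)} with the data \eqref{data} has a solution that satisfies \eqref{est-} and
\begin{equation}\label{est+}
\|U_+-\overline U_+\|_{C^{2,\alpha}(\overline{\Omega_+})}+\|\varphi'\|_{C^{2,\alpha}([0,r_0])}\le C_+\sigma N_+,
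\end{equation}
where $C_+$ also depends on $\cZ$. The point $\varphi(r_0)$ lies between $z_1$ and $z_2$, and $J(\varphi(r_0))=O(\sigma)$.
\end{thm}

Together these statements give the main theorem, which is \cite[Theorem 2.13]{FGXZ}.

\begin{thm}\label{thm:main}
Assume \eqref{hyp}. Assume also that $r_0\le r_*$, or merely that $\dot z_*$ is not resonant. Then there is $\sigma_0>0$ such that for $0<\sigma\le\sigma_0$, Problem \textup{(FBP)} with the data \eqref{data} has a solution satisfying \eqref{est-}, \eqref{est+} and
\[
|\varphi(r_0)-\dot z_*|=O(\sigma).
\]
The constant $C_+$ may depend on $\dot z_*$. If no position is resonant, it does so only through a positive lower bound for $L-\dot z_*$.
\end{thm}

\begin{rem}
We compare this statement with the one in \cite{FGXZ}.
\begin{enumerate}
\item The bound on $r_0$ in \cite[Lemma 5.5]{FGXZ} is chosen to give uniqueness for the Dirichlet problem for $\cL$, written there for $\Psi=\bar p_+^{1/\gamma}\xi/y$. So it excludes resonance, and that range of radii is covered too.
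\item We have $I_3\le CN_-\int|i_1|\dif r$. If $C_0$ is large in terms of the background and $L$, then \eqref{hyp} forces $L_*\le L/2$. In the absence of resonance, $C_+$ then depends only on $\overline U_\pm,L,r_0,\gamma,\alpha$.
\item The threshold $\sigma_0$ and the constant in $O(\sigma)$ depend on the profiles, as they do in the proof in \cite[\S6]{FGXZ}, although the statement there does not list this. The dependence is unavoidable: dividing $\sigma$ by $t>0$ and multiplying the profiles by $t$ changes neither the problem nor \eqref{hyp}.
\item In \cite{FGXZ} the norms on $\Omega_+$ are taken after straightening the front onto $z=\dot z_*$, which gives equivalent norms. There $rw_+$ is estimated in $C^{2,\alpha}$ and $w_+$ in $C^{1,\alpha}$, so \eqref{est+} is slightly stronger. Neither statement asserts uniqueness.
\end{enumerate}
\end{rem}

\section{The Euler system in terms of stream surfaces}

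We use two elementary facts. First, if $g(0)=0$ then $g(y)/y=\int_0^1g'(ty)\dif t$, so division by $y$ costs one derivative. Second, if $g$ is even and $C^l$, then $g(|\by|)$ is $C^l$ in $\by\in\Real^d$, with a comparable norm. To see this, subtract the Taylor polynomial of $g$, which is a polynomial in $|\by|^2$; the $i$-th derivatives of the remainder are $o(|\by|^{l-i})$.

\subsection{Reduction to one equation}
Let $j(y)$, $w_0(y)$, $B_0(y)$ be the values of $\rho u$, $w$, $B$ given by \eqref{data} at the entrance point $r=y$. Let $\xi(z,y)$ be a $C^2$ function that is small in $C^1$ and vanishes at $y=0$, and let $s=s(y)$. Put
\begin{equation}\label{R}
\Lambda=\sqrt{1+2\xi/y},\quad R=y\Lambda,\qquad\text{so that}\qquad R_z=\frac{\xi_z}\Lambda,\quad R_y=\frac{1+D\xi}{\Lambda}.
\end{equation}
Define a state by $p=Ae^{s/c_v}\rho^\gamma$ and
\begin{equation}\label{state}
\rho u(1+D\xi)=j,\qquad v=\frac{u\xi_z}{\Lambda},\qquad w=\frac{w_0}{\Lambda},\qquad B=B_0 .
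\end{equation}
After eliminating $u,v,w,p$, the last relation is an equation for $\rho$ whose $\rho$-derivative is $(c^2-q^2)/\rho$. It has one branch of solutions with $M>1$ and one with $M<1$. On each branch, $\rho$, $u$ and $p$ are smooth functions of
\begin{equation}\label{six}
j,\quad B_0,\quad s,\quad D\xi,\quad \xi_z^2/\Lambda^2,\quad w_0^2/\Lambda^2 .
\end{equation}
Take $\sigma=0$ and $s=\bar s+\gamma c_vS$, and linearize at $\xi=S=0$. The last and first relations of \eqref{state} give
\begin{equation}\label{dstate}
\bar\rho\bar q\,\delta u+\delta p=\bar p'\xi-\frac{\gamma\bar p}{\gamma-1}S,\qquad
e\,\delta p+D\xi+\frac{\bar p'}{m}\xi=\nu S,
\end{equation}
where $\nu=1+\gamma\bar p/((\gamma-1)m)$.

\begin{lem}\label{lem:red}
\textup{(i)} Regard the state \eqref{state} as a function of $(z,r)$ through $r=R(z,y)$. It solves \eqref{axi} if, in the variables $(z,y)$,
\begin{equation}\label{eq}
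\cR:=jv_z+\Lambda p_y-\frac{jw_0^2}{yu\Lambda^3}=0 .
\end{equation}
\textup{(ii)} Let two such states meet along a curve $z=\psi(y)$ with $\psi'$ small, and write $g^\sharp(y)=g(\psi(y),y)$. Then \eqref{RH} holds on the image of the curve if
\begin{equation}\label{jump}
[\xi]=0,\qquad j[u]+[p](1+D\xi^\sharp)=0,\qquad j[v]-[p]\Lambda\psi'=0 .
\end{equation}
\end{lem}

\begin{proof}
(i) Since $R_z=v/u$, the lines $y=\mathrm{const}$ are streamlines, and $rw=yw_0$, $B$ and $s$ are constant on them. By \eqref{R} and \eqref{state},
\[
\mu:=r\rho(u\dif r-v\dif z)=j(y)\,y\dif y .
\]
So $\mu$ is closed, which is the mass equation. In the variables $(z,y)$ the radial momentum equation reads $\rho uv_z+p_y/R_y=\rho w^2/R$. Multiplied by $1+D\xi$, this is \eqref{eq}.

(ii) Since $[\xi]=0$, the curve has the same image from both sides, and $[w]=[B]=0$. The first three conditions in \eqref{RH} say that the forms $\mu$, $u\mu+pr\dif r$ and $v\mu-pr\dif z$ do not jump when restricted to the front. There they equal $y\dif y$ times $j$, $ju+p(1+D\xi^\sharp)$ and $jv-p\Lambda\psi'$ respectively.
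\end{proof}

\subsection{Behaviour on the axis and the wall}
We call the lines $y=0$ and $y=r_0$ the \emph{sides}.

\begin{lem}\label{lem:side}
Suppose that $\xi=s'=0$ on the sides. Then on the sides $v=0$, and each of $u_y$, $p_y$, $\cR$ is a multiple of $\partial_yD\xi$. For $\cR$ the factor is not zero.
\end{lem}

\begin{proof}
On the sides $j'$, $B_0'$, $\xi_z$, $w_0$ and $w_0^2/y$ vanish. So $v=0$ and $\cR=\Lambda p_y$ there, and every entry of \eqref{six} other than $D\xi$ has zero $y$-derivative. By \eqref{dstate}, the derivative of $p$ with respect to $D\xi$ is close to $-1/e$.
\end{proof}

\section{The quasi-supersonic flow in the whole cylinder}

Let $\cB=\{\by\in\Real^4:|\by|<r_0\}$, and put $\|n\|_l=\sum_{i\le l}\|\partial_z^in(z,\cdot)\|_{H^{l-i}(\cB)}$. We quote the classical local existence theorem for the mixed problem; see \cite{K}, and also \cite{ST} and \cite[\S9]{KSS}. For the linear theory and the energy inequality, see \cite{I}.

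\begin{thm}\label{thm:local}
Let $a,b,f$ be $C^\infty$ functions of $\by\in\overline\cB$ and $(n,n_z,\nabla n)$, with $\inf a>0$. Consider
\begin{equation}\label{wave}
n_{zz}=a\,\Delta n+b\,\by\cdot\nabla n_z+f,\qquad n|_{\partial\cB}=0,
\end{equation}
with Cauchy data in $H^7\times H^6$. Assume that the derivatives $\partial_z^in(0,\cdot)$, $i\le6$, computed from the equation, vanish on $\partial\cB$. Then there is a unique solution in $\bigcap_{i\le7}C^i([0,T];H^{7-i}(\cB))$, where $T>0$ depends only on the coefficients and on a bound for the data.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:sup}]
\emph{Step 1: the wave equation.} We solve \eqref{eq} on the branch $M>1$, with $s=\bar s_-$, with $\xi=\xi_z=0$ at $z=0$, and with $\xi=0$ on the sides. Write $\xi=yn$, and regard $n$ as a radial function on $\cB$, with $y=|\by|$. Then
\[
\Lambda^2=1+2n,\qquad D\xi=2n+\by\cdot\nabla n,\qquad y^{-1}\partial_yD\xi=\Delta n,
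\]
and \eqref{eq}, divided by $y$, is
\[
j\Big(\frac{un_z}\Lambda\Big)_z+\Lambda\frac{p_y}y=\frac{j(w_0/y)^2}{u\Lambda^3}.
\]
Expand this by the chain rule. The last two entries of \eqref{six} have the form $y^2g$, and $y^{-1}\partial_y(y^2g)=2g+\by\cdot\nabla g$, so no singular term arises. We obtain \eqref{wave}, where $a,b,f$ are smooth functions of $P=(n,n_z,\by\cdot\nabla n)$ near $0$ and of
\[
h=\big(y^2,\ j,\ B_0,\ \bar s_-,\ j'/y,\ B_0'/y,\ \bar s_-'/y,\ w_0/y,\ w_0'\big).
\]
The entries of $h$ are even, and $\|h\|_{C^5(\overline\cB)}\le C$ for small $\sigma$. At $P=0$ the state is the entrance state. There $a=1/(M^2-1)>0$ and
\[
f=f_0:=\frac{w_0^2-\bar w^2}{y^2(\bar q_-+\sigma q_{en})^2},\qquad
\varepsilon:=\|f_0\|_{H^5(\cB)}\le C\sigma\|w_{en}\|_{C^6}\le C\sigma N_- .
\]
We extend $a,b,f$ to all $P$ by a cut-off, keeping $\inf a>0$.

The computation in Lemma \ref{lem:red}(i) also applies to Taylor expansions at $(0,r_0)$. It turns the formal solution of the Cauchy problem for $n$ into that for \eqref{axi}, and $R(z,r_0)$ formally solves $R_z=\tan\theta(z,R)$. The compatibility assumption therefore gives $R(z,r_0)=r_0+O(z^7)$. That is, $\partial_z^in(0,\cdot)=0$ on $\partial\cB$ for $i\le6$.

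\emph{Step 2: existence up to $z=L$.} Assume first that $h$ is $C^\infty$. Theorem \ref{thm:local} gives a local solution, which is radial by uniqueness. We estimate it as long as $\|n\|_7\le1$. In dimension four, $H^{l_1}\cdot H^{l_2}\subset H^l$ if $0\le l\le\min(l_1,l_2)$ and $l_1+l_2>l+2$. Hence, with constants that involve only the $C^5$ norm of $h$,
\[
\|(a,a^{-1},b,\partial_za,\partial_zb)\|_5\le C,\qquad \|f\|_5\le\varepsilon+C\|n\|_6,\qquad \|\partial_zf\|_5\le C\|n\|_7 .
\]
Put $n_i=\partial_z^in$. For $i\le6$ these functions vanish on $\partial\cB$. By Leibniz's rule and the same product estimate,
\begin{equation}\label{ni}
\begin{gathered}
n_{i+2}-a\Delta n_i-b\,\by\cdot\nabla n_{i+1}=g_i,\\
\|g_i\|_{H^{5-i}}\le C(\varepsilon+\|n\|_6)\quad(i\le5),\qquad \|g_6\|_{L^2}\le C\|n\|_7 ,
\end{gathered}
\end{equation}
where $g_i$ involves only $n_0,\dots,n_{i+1}$. At $z=0$ we have $n_0=n_1=0$, and \eqref{ni} gives $\|n(0)\|_7\le C\varepsilon$ by induction on $i$. The energy inequality for $n_6$, and integration in $z$ for the lower norm, give
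\[
\|n_7\|_{L^2}+\|n_6\|_{H^1}+\|n\|_6\le C\varepsilon+C\int_0^z\|n\|_7 .
\]
Now read \eqref{ni} as a Poisson equation for $n_i$, successively for $i=5,4,\dots,0$. This bounds each $\|n_i\|_{H^{7-i}}$, and so $\|n\|_7$, by a multiple of the same right side. By Gronwall's inequality, $\|n\|_7\le C\varepsilon$. For small $\sigma$ the solution therefore continues to $z=L$, and the cut-off is never active. This estimate controls the norm of $n$ in $W^{5,6}((0,L)\times\cB)$, which embeds compactly in $C^4$.

In general, approximate $h$ in $C^5$ by smooth radial functions with the same $5$-jet at $y=r_0$. (Approximate first, then correct by a small polynomial in $y^2$.) This preserves the compatibility conditions, and a subsequence of the solutions converges in $C^4$. We obtain a solution with $\|n\|_{C^4}\le C\sigma N_-$. Thus $\xi_-=yn$ satisfies, in the variables $(z,y)$,
\begin{equation}\label{lag-}
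\|\xi_-\|_{C^4}+\|(u_--\bar q_-,\,v_-,\,w_--\bar w,\,p_--\bar p_-)\|_{C^3}\le C\sigma N_- .
\end{equation}
Also $\|R-y\|_{C^4}\le C\sigma N_-$, so Lemma \ref{lem:red} gives $U_-$ and \eqref{est-}. By Lemma \ref{lem:side},
\begin{equation}\label{side-}
v_-=\partial_yD\xi_-=\partial_yu_-=\partial_yp_-=0\quad\text{on the sides}.
\end{equation}

\emph{Step 3: linearization.} In the variables $(z,r)$, the equations for mass, entropy and axial momentum combine to
\[
\Big(\frac1{\gamma p}-\frac1{\rho u^2}\Big)p_z+\frac{(rp^{1/\gamma}\tan\theta)_r}{rp^{1/\gamma}}=0 .
\]
The system \eqref{lin} is the linearization of this identity, of the two momentum equations, and of the equations for $rw$ and $s$. Consider a flow with $\theta=w=0$ on the axis and $U-\overline U_\pm=O(\sigma)$ in $C^1$. Then $\theta/r$ and $(w-\bar w)/r$ are $O(\sigma)$ too, and so
\begin{equation}\label{almost}
U-\overline U_\pm\ \text{ solves \eqref{lin} at $\overline U_\pm$, up to errors that are uniformly }O(\sigma^2).
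\end{equation}
Multiply the first two equations of \eqref{lin} by $r\dot p$ and $r\dot\theta$. The terms with $r$-derivatives add up to $(r\dot p\dot\theta)_r$, whose integral is zero. Since $e_->0$, Gronwall's inequality bounds a solution in $L^\infty_zL^2(r\dif r)$ by its initial data and source terms. This gives uniqueness. With \eqref{almost}, it also shows that $V_\sigma=(U_--\overline U_-)/\sigma$ satisfies $V_\sigma-V_{\sigma'}=O(\sigma+\sigma')$ in that norm. By \eqref{est-}, $V_\sigma$ then converges in $C^2$, as $\sigma\to0$, to a solution $V_0$ of \eqref{lin}. The function $\dot U=\sigma V_0$ has the stated properties.
\end{proof}

\section{The linearized problem behind the shock front}

In this section, background quantities without a subscript are those of $\overline U_+$. From now on constants may depend on $\cZ$. On $I=[0,r_0]$, or on a rectangle whose second factor is $I$, we use the Banach spaces
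\begin{gather*}
\cO^l=\{g\in C^{l,\alpha}:g=0\text{ on the sides}\},\qquad
\cE=\{g\in C^{2,\alpha}:g_y=0\text{ on the sides}\},\\
\cV=\{\xi\in\cO^3:D\xi\in\cE\}.
\end{gather*}
Note that $\cE$ is an algebra and that $\cO^2\cdot\cO^2\subset\cE$.

\subsection{Reformulation in a fixed domain}
Let $Q=[0,1]\times I$, with coordinates $(x,y)$. The unknowns are $\zeta\in\cZ$ and a small element
\[
X=(\xi,S,\tau,\lambda)\in\cX:=\cV(Q)\times\cE(I)\times\cO^2(I)\times\Real .
\]
They define the front $\psi(y)=\zeta-\int_y^{r_0}\tau$, which we assume to lie in $[0,L]$, and the entropy $s=\bar s+\gamma c_vS$. We identify $Q$ with $\{\psi\le z\le L\}$ by $z=\psi+x(L-\psi)$. In the formulas of Section 3, the derivatives $\partial_z$ and $\partial_y$ then become
\begin{equation}\label{flat}
\frac{\partial_x}{L-\psi}\qquad\text{and}\qquad \partial_y-\frac{(1-x)\tau}{L-\psi}\,\partial_x .
\end{equation}
Define the state by \eqref{state} on the branch $M<1$. Jumps are taken at $x=0$, against the flow of Section 4 evaluated at $(\psi(y),y)$. Let $F(X,\zeta)$ have the components
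\begin{gather*}
F_1=\cR,\qquad F_2=[\xi],\qquad F_3=j[u]+[p]\big(1+D(\xi|_{x=0})\big),\\
F_4=j[v]-[p]\,\Lambda|_{x=0}\,\tau,\qquad F_5=\big(p-\bar p(R)-\sigma p_{ex}(R)\big)\big|_{x=1}-\lambda .
\end{gather*}
By Lemma \ref{lem:red}, a zero of $F$ solves Problem (FBP) with exit pressure $\bar p+\sigma p_{ex}+\lambda$.

\begin{lem}\label{lem:F}
The map $F$ takes values in $\cY:=\cO^1(Q)\times\cV(I)\times\cE(I)\times\cO^2(I)\times\cE(I)$, and
\begin{equation}\label{taylor}
\|F(X,\zeta)-\cA_\zeta X\|_\cY\le C\big(\|X\|_\cX^2+\sigma N_+\big).
\end{equation}
Here $\cA_\zeta:\cX\to\cY$ is the bounded linear operator with components
\begin{align*}
\cA_1&=\cL\xi+(\text{terms linear in $S$ and $S'$})&&\text{in }Q,\\
\cA_2&=\xi,\qquad \cA_3=\bar p'\xi+[\bar p]D\xi-\frac{\gamma\bar p}{\gamma-1}S,\qquad \cA_4=m\xi_z-[\bar p]\tau&&\text{at }x=0,\\
\cA_5&=\frac1e\Big(\nu S-\bar p^{-1/\gamma}D(\bar p^{1/\gamma}\xi)\Big)-\lambda&&\text{at }x=1,
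\end{align*}
in which $\partial_z$ stands for $\partial_x/(L-\zeta)$.
\end{lem}

\begin{proof}
Since $\tau=0$ on the sides, \eqref{flat} does not change $\partial_y$ there, and it changes $D\xi$ by an element of $\cO^2\cdot\cO^2\subset\cE$. So Lemma \ref{lem:side} gives $u,p\in\cE$, $v\in\cO^2$ and $\cR\in\cO^1$. Likewise \eqref{side-} gives $u_-^\sharp,p_-^\sharp\in\cE$ and $v_-^\sharp\in\cO^2$. It also gives $\xi_-^\sharp\in\cV$, because $D(\xi_-^\sharp)=(D\xi_-)^\sharp+\tau(\partial_z\xi_-)^\sharp$. Finally, by \eqref{R}, $R(1,\cdot)$ is a $C^{3,\alpha}$ diffeomorphism of $I$, so $(\bar p+\sigma p_{ex})(R)\in\cE$ at $x=1$. Hence $F\in\cY$.

The data enter $F$ only through the list
\[
d=\big(j-\bar\rho\bar q,\ B_0-\bar B,\ w_0-\bar w,\ \xi_-^\sharp\,;\ \ u_-^\sharp-\bar q_-,\ v_-^\sharp,\ p_-^\sharp-\bar p_-,\ \sigma p_{ex}(R(1,\cdot))\big)
\]
in $(C^{3,\alpha})^2\times(\cO^3)^2\times(C^{2,\alpha})^4$. This list depends on $(X,\zeta)$, but $\|d\|\le C\sigma N_+$ by \eqref{lag-}. Regard $d$ as an independent variable and write $F=\Phi(X,d,\zeta)$. The map $\Phi$ is built from bounded linear maps, products, and compositions with smooth functions and with $\bar p\in C^7$. So, as a map into the H\"older space containing $\cY$, it is $C^2$ near $(X,d)=0$, uniformly in $\zeta\in\cZ$. By \eqref{bg}, $\Phi(0,0,\zeta)=0$. Taylor's formula gives \eqref{taylor} with $\cA_\zeta=\partial_X\Phi(0,0,\zeta)$. This operator maps into $\cY$ because $\Phi(\cdot,0,\zeta)$ does.

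It remains to compute $\cA_\zeta$. The background does not depend on $x$, so the variation of \eqref{flat} contributes nothing. The formulas for $\cA_2,\dots,\cA_5$ are read off from \eqref{dstate}, $\delta R=\xi$ and $e+1/m=1/(\gamma\bar p)$. From \eqref{eq} and $\delta\Lambda=\xi/y$ we get
\[
\cA_1=m\xi_{zz}+\partial_y\delta p+\bar p'\Big(\frac{4\xi}y+\frac{\delta u}{\bar q}\Big).
\]
Here $\bar p'=mk/y$. For $S=0$, \eqref{dstate} gives $\delta p=(D\xi+k\xi/y)/|e|$ and $\delta u/\bar q=k\xi/y-\delta p/m$. Substituting these gives \eqref{L}.
\end{proof}

\subsection{The Dirichlet problem}
We use the following standard regularity result \cite[Chapters 6, 8 and 9]{GT}. Consider a uniformly elliptic equation with Lipschitz principal coefficients, whose coefficients and right side are $C^{l,\alpha}$, $l\in\{0,1\}$. Then any $H^1$ solution is $C^{l+2,\alpha}$ in the interior, and up to any smooth open piece of the boundary on which it vanishes.

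\begin{lem}\label{lem:dir}
Let $\zeta$ be non-resonant, $f\in\cO^1([\zeta,L]\times I)$ and $g_0,g_1\in\cV(I)$. Then there is exactly one $\xi\in\cV([\zeta,L]\times I)$ with $\cL\xi=f$, $\xi(\zeta,\cdot)=g_0$ and $\xi(L,\cdot)=g_1$.
\end{lem}

\begin{proof}
Uniqueness holds by definition. Expanding \eqref{L} gives
\begin{equation}\label{Lexp}
|e|\,\cL\xi=(1-\overline M^2)\xi_{zz}+\partial_yD\xi-\frac{e'}e\xi_y+\beta(y)\xi,
\end{equation}
where $\beta$ is even and $C^5$. So a function $\xi\in\cO^3$ lies in $\cV$ exactly when $\cL\xi\in\cO^1$. After subtracting the linear interpolation of $g_0$ and $g_1$ in $z$, we may assume that $g_0=g_1=0$, and it suffices to find a solution in $\cO^3$.

Let $\by=(y\cos\varpi,y\sin\varpi)\in\Real^2$, $\eta=\xi\cos\varpi$ and $g=|e|f$. Since $\Delta_\by\eta=(\partial_yD\xi)\cos\varpi$, the problem becomes
\begin{equation}\label{3d}
(1-\overline M^2)\eta_{zz}+\Delta_\by\eta-\frac{e'}{ye}\,\by\cdot\nabla_\by\eta+\beta\eta=g\cos\varpi
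\end{equation}
in the cylinder $(\zeta,L)\times\{|\by|<r_0\}$, with zero boundary values. The coefficients are $C^5$. The right side is $C^{1,\alpha}$. Indeed, its first derivatives are sums of $g/y$ and of smooth functions of $\varpi$ multiplied by $g_z$ or $g_y-g/y$, and these last two functions are $C^\alpha$ and vanish on the axis.

The operator preserves each Fourier mode in $\varpi$. So the Fredholm alternative holds in the closed subspace of $H^1_0$ formed by the functions $\xi(z,y)\cos\varpi$. It is now enough to show that every weak solution in this subspace has $\xi\in\cO^3$, for then non-resonance makes the kernel trivial.

Away from the two circles where the wall meets the ends, $\eta$ is $C^{3,\alpha}$. Hence so is $\xi=\eta|_{\varpi=0}$, and it vanishes on the axis because $\eta$ is odd in $\by$. Near the wall put $\tilde\xi=(y/|e|)^{1/2}\xi$. This removes the first order terms from \eqref{Lexp}:
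\[
(1-\overline M^2)\tilde\xi_{zz}+\tilde\xi_{yy}=\tilde g+\tilde\beta(y)\tilde\xi,\qquad \tilde g=(y/|e|)^{1/2}g,\quad\tilde\beta\in C^5 .
\]
Reflect $\tilde\xi$ and $\tilde g$ oddly, and the coefficients evenly, in $y=r_0$. The corners become points of a flat boundary with zero data. The coefficient $\tilde\beta$ stays Lipschitz, and $\overline M$ stays $C^{1,1}$ because $\overline M{}'(r_0)=0$. So $\tilde\xi\in C^{2,\alpha}$. The whole right side is now the odd extension of a $C^{1,\alpha}$ function that vanishes at $y=r_0$, and is therefore $C^{1,\alpha}$. Hence $\tilde\xi\in C^{3,\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:res}]
Let $\cL\xi=0$, with zero boundary values on $[\zeta,L]\times I$. If $\xi\ne0$, a sine expansion in $z$ shows that $(l\pi/(L-\zeta))^2$, for some integer $l\ge1$, is a Dirichlet eigenvalue of the radial operator $m^{-1}\cL-\partial_z^2$. This operator is symmetric in $L^2(my\dif y)$. Lifted to the disc as in \eqref{3d}, it is bounded above and has compact resolvent. So it has finitely many positive eigenvalues, and each of them allows finitely many $\zeta\in[0,L)$.

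Next, $r_*>0$ because $\bar w(0)=0$, and $r_0\le r_*$ implies $k\le1/(\gamma+3)$. Put $T=D\xi+k\xi/y$. Multiply $\cL\xi=0$ by $-y\xi$ and integrate. Since $1/|e|\ge m$ and $T^2\ge2T\xi/y-\xi^2/y^2$,
\begin{align*}
0&=\iint\Big(m\xi_z^2+\frac{T^2}{|e|}-mk(4+k)\frac{\xi^2}{y^2}\Big)y\dif y\dif z\\
&\ge\iint m\Big(\xi_z^2+\Big(1-2k-k^2-\frac{ym'}m\Big)\frac{\xi^2}{y^2}\Big)y\dif y\dif z,
\end{align*}
where the term $m(\xi^2)_y$ was integrated by parts. By \eqref{bg} and $\bar\rho_-<\bar\rho_+$, we have $m'\le\gamma\bar p_+'=\gamma mk/y$. So the inner bracket is at least $1-(\gamma+3)k\ge0$. Thus $\xi_z=0$, and $\xi=0$.
\end{proof}

\subsection{Solution of the linearized problem}

\begin{lem}\label{lem:iso}
For $\zeta\in\cZ$, the operator $\cA_\zeta:\cX\to\cY$ is invertible, and $\|\cA_\zeta^{-1}\|\le C$.
\end{lem}

\begin{proof}
We solve the equations $\cA_i=f_i$ in the order $i=2,3,5,1,4$. The second gives $\xi(0,\cdot)\in\cV$, and the third then gives $S\in\cE$. The fifth reads
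\[
D\big(\bar p^{1/\gamma}\xi(1,\cdot)\big)=g:=\bar p^{1/\gamma}\big(\nu S-e(f_5+\lambda)\big)\in\cE .
\]
Its only bounded solution is $\bar p^{1/\gamma}\xi(1,y)=y\int_0^1tg(ty)\dif t$. The derivative of this function is $g-\int_0^1tg(ty)\dif t$, so it is $C^{3,\alpha}$. Since $e<0$, exactly one $\lambda$ makes it vanish at $r_0$, and then $\xi(1,\cdot)\in\cV$. The first equation now determines $\xi\in\cV(Q)$ by Lemma \ref{lem:dir}, and the fourth gives $\tau\in\cO^2$.

So $\cA_\zeta$ is a bounded bijection, and its inverse is bounded. The bound is uniform because $\cA_\zeta$ is norm continuous in $\zeta$ and $\cZ$ is compact.
\end{proof}

\section{Shock solutions of the nonlinear problem}

\subsection{The shock position}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
Differentiate $I_1$, substitute for $e_-\dot p_z$ from \eqref{lin}, and integrate by parts, using $\bar p_\pm'/(\gamma\bar p_\pm)=\bar w^2/(r\bar c_\pm^2)$. The result is
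\[
\sigma J'(z)=\int_0^{r_0}i_1(r)\dot\theta(z,r)\dif r .
\]
At $z=0$ we have $\dot\theta=0$, and \eqref{lin} gives $\dot\theta_z=2\sigma\bar ww_{en}/(r\bar q_-^2)$. It also gives $\dot p_z=\dot w_z=\dot s_z=0$ there, and hence $\dot\theta_{zz}=0$. By Taylor's formula and \eqref{hyp},
\[
J'(z)>2I_3z-\tfrac12Kz^2>0\qquad\text{for }0<z\le L_* .
\]
The first inequality is strict because $\dot\theta_{zz}$ vanishes at $z=0$. Finally, $J(0)=-I_2<0$ and $J(L_*)>I_3L_*^2-KL_*^3/6-I_2\ge0$.
\end{proof}

The next lemma links the position of the shock to the constant $\lambda$.

\begin{lem}\label{lem:lambda}
Let $(U_-,U_+,\varphi)$ solve Problem \textup{(FBP)} with exit pressure $\bar p_++\sigma p_{ex}+\lambda$, where $U_-$ is the flow of Theorem \ref{thm:sup}. Assume \eqref{est+}, and put $\zeta=\varphi(r_0)$. Then
\begin{equation}\label{lambda}
\lambda\int_0^{r_0}r\bar p_+^{1/\gamma}|e_+|\dif r=-\sigma J(\zeta)+O(\sigma^2).
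\end{equation}
\end{lem}

\begin{proof}
By \eqref{almost}, $U_+-\overline U_+$ satisfies the first equation of \eqref{lin} up to $O(\sigma^2)$. Multiply it by $r\bar p_+^{1/\gamma}$ and integrate over $\Omega_+$. Since $\varphi'\theta_+=O(\sigma^2)$ on the front,
\begin{equation}\label{flux}
\int_0^{r_0}r\bar p_+^{1/\gamma}e_+(\sigma p_{ex}+\lambda)\dif r=\int_0^{r_0}r\bar p_+^{1/\gamma}e_+(p_+-\bar p_+)\big|_{z=\varphi(r)}\dif r+O(\sigma^2).
\end{equation}
On the front, \eqref{hug} gives $(\gamma+1)p_+=2\rho_-q_-^2-(\gamma-1)p_-+O(\sigma^2)$. As $\varphi-\zeta$ and $\partial_zU_-$ are $O(\sigma)$, the right side may be evaluated at $z=\zeta$. By \eqref{second}, we may therefore replace $p_+-\bar p_+$ in \eqref{flux} by
\[
G=\frac2{\gamma+1}\Big(\overline M_-^2\dot p-\frac{m_-\dot s}{\gamma c_v}+2\bar\rho_-\bar q_-\dot q\Big)-\frac{\gamma-1}{\gamma+1}\dot p,\qquad\text{taken at }z=\zeta .
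\]
Put $\Theta=\int_0^\zeta\dot\theta\dif z$. By \eqref{lin}, $\dot s=-\bar s_-'\Theta$ and $\dot q=\sigma q_{en}-\bar q_-'\Theta-\dot p/(\bar\rho_-\bar q_-)$. With \eqref{e} this gives
\[
G=\Big(\frac{[\bar p]}{\gamma\bar p_-}-1\Big)\dot p+\frac{4\bar\rho_-\bar q_-}{\gamma+1}\Big(\sigma q_{en}+\Big(\frac{\bar q_-\bar s_-'}{2\gamma c_v}-\bar q_-'\Big)\Theta\Big).
\]
By \eqref{bg} and \eqref{e}, we have $\bar\rho_-\bar q_-[\bar q]=[m]=-[\bar p]$, $(\gamma-1)m_++2\gamma\bar p_+=(\gamma+1)m_-$ and $\bar c_-^2/\bar c_+^2=\bar p_-m_-/(\bar p_+m_+)=-e_+/e_-$. Inserting these in the definitions of the $\kappa_i$, we find
\begin{gather*}
1-\kappa_1=\frac{m_-(\gamma\bar p_--[\bar p])}{\gamma\bar p_+m_+}=\frac{e_+}{e_-}\Big(\frac{[\bar p]}{\gamma\bar p_-}-1\Big),\\
\kappa_2=-\frac{2[\bar p]}{\gamma\bar p_+\bar q_+}=\frac{4\bar\rho_-\bar q_-e_+}{\gamma+1},\qquad
\kappa_3=\kappa_2\Big(\frac{\bar q_-\bar s_-'}{2\gamma c_v}-\bar q_-'\Big).
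\end{gather*}
Thus $e_+G=(1-\kappa_1)e_-\dot p+\sigma\kappa_2q_{en}+\kappa_3\Theta$. Since $e_+<0$, \eqref{flux} becomes \eqref{lambda}.
\end{proof}

\subsection{The fixed point argument}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $Z$ be the closed interval with endpoints $z_1$ and $z_2$, and let $\Pi:\Real\to Z$ be the nearest point projection. For $X=(\xi,S,\tau,\lambda)$ and $\zeta\in Z$, define
\[
\mathcal T(X,\zeta)=\Big(X-\cA_\zeta^{-1}F(X,\zeta),\ \ \Pi\big(\zeta+(z_2-z_1)\lambda\big)\Big).
\]
By Lemmas \ref{lem:F} and \ref{lem:iso}, the first component has norm at most $C_1(\|X\|_\cX^2+\sigma N_+)$, for a constant $C_1$. So for small $\sigma$, the map $\mathcal T$ is defined on
\[
\mathcal K=\{X:\|X\|_\cX\le2C_1\sigma N_+\}\times Z
\]
and sends this convex set into itself.

Give $\mathcal K$ the topology of $C^3\times C^2\times C^2\times\Real\times\Real$, in which it is compact. We check that $\mathcal T$ is continuous. Let $(X_l,\zeta_l)\to(X,\zeta)$, and let $X^*$ be a limit point of the first components of $\mathcal T(X_l,\zeta_l)$. Passing to the limit pointwise gives $\cA_\zeta X^*=\cA_\zeta X-F(X,\zeta)$. Since $\cA_\zeta$ is injective, $X^*$ is the first component of $\mathcal T(X,\zeta)$. So $\mathcal T$ is a continuous self-map of a compact convex set, and by Schauder's theorem \cite[Theorem 11.1]{GT} it has a fixed point $(X,\zeta)$. At this point $F(X,\zeta)=0$.

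By \eqref{R}, the map $(x,y)\mapsto(z,R)$ differs from $(x,y)\mapsto(\zeta+x(L-\zeta),y)$ by at most $C\sigma N_+$ in $C^{3,\alpha}(Q)$. It is therefore a diffeomorphism onto $\overline{\Omega_+}$, where $\varphi$ is defined by $\varphi(R(0,y))=\psi(y)$. The state \eqref{state} is within $C\sigma N_+$ of $\overline U_+$ in $C^{2,\alpha}(Q)$. By Lemma \ref{lem:red}, we obtain a solution of Problem (FBP) with exit pressure $\bar p_++\sigma p_{ex}+\lambda$. It satisfies \eqref{est+} and $\varphi(r_0)=\zeta$. The entropy condition $[p]>0$ holds because $[\bar p]>0$.

It remains to show that $\lambda=0$. Let $\sigma$ be small. If $\zeta=z_1$, then $\lambda>0$ by \eqref{lambda}, and $\mathcal T$ moves $\zeta$ towards $z_2$. If $\zeta=z_2$, then $\lambda<0$, and $\mathcal T$ moves $\zeta$ towards $z_1$. Neither can happen at a fixed point. So $\zeta$ is interior to $Z$, and $\zeta=\Pi(\zeta+(z_2-z_1)\lambda)$ forces $\lambda=0$. Now \eqref{lambda} gives $J(\zeta)=O(\sigma)$.
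\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0<\delta\le L-\dot z_*$. By Lemmas \ref{lem:pos} and \ref{lem:res}, we can choose $0<z_1<\dot z_*<z_2\le L-\delta/2$ so that $[z_1,z_2]$ contains no resonant point and $J'>0$ on it. Apply Theorem \ref{thm:gen}, with $\cZ=[0,L-\delta/2]$ if no position is resonant, and with $\cZ=[z_1,z_2]$ otherwise. This gives the solution, \eqref{est-} and \eqref{est+}. Finally,
\[
|\varphi(r_0)-\dot z_*|\le\frac{|J(\varphi(r_0))|}{\min_{[z_1,z_2]}J'}=O(\sigma).\qedhere
\]
\end{proof}

\end{document}
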